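\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, theorem, latexsym}

\numberwithin{equation}{section}

\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\noindent \textbf{Proof}\,\,}}{\hspace*{\fill}$\Box$\medskip}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\aaa{\mathcal A}
\def\bbb{\mathcal B}
\def\nnn{\mathcal N}
\def\w{\omega}
\def\var{\varepsilon}
\def\g{\mathfrak g}
\def\re{\operatorname{Re}}
\def\Lie{\operatorname{Lie}}
\def\End{\operatorname{End}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}

\title{\textbf{Galois groups of hypergeometric integrals}}
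\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}} We determine the differential Galois group of the equation satisfied by the confluent hypergeometric integrals of an arbitrary complex arrangement of hyperplanes, under explicit non-resonance conditions. If the arrangement is not a product and has at least two vertices, the group contains $\SL_n$, where $n$ is the order of the equation. For a central arrangement we prove a corresponding density theorem for the monodromy. As an application, the integrals over the bounded domains of a real algebraic arrangement are algebraically independent at all but finitely many positive algebraic points. The proof combines the Stokes phenomenon with a transversality property of the local monodromies, which need not be reflections.

\section{Introduction and main results}

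The algebraic relations between the solutions of a linear differential equation are governed by its Galois group. By a theorem of Ramis, this group is generated by the monodromy, the exponential tori and the Stokes matrices, and this is one of the main reasons for computing Stokes matrices. For the confluent generalized hypergeometric equations, Duval and Mitschi \cite{DuM, Mi} obtained Galois groups in this way, while Beukers, Brownawell and Heckman \cite{BBH} and Katz \cite{K} obtained them by algebraic methods. Glutsyuk and Sabot \cite{GS} computed the Stokes matrices of the equation attached to a real arrangement in generic position. In this paper we find the Galois group of that equation. We allow complex arrangements, with any multiple intersections and any parallel hyperplanes.

Let $f_1,\dots,f_N$ be affine forms on $\C^k$ defining distinct hyperplanes $H_1,\dots,H_N$, and let $M$ be the complement of their union. We assume that the linear parts $l_1,\dots,l_N$ span the dual space. An {\it edge} is a nonempty intersection of some of the $H_j$, the space $\C^k$ included. A {\it vertex} is an edge of dimension $0$. A {\it direction} is a line $\ell=\C e_\ell$ through the origin that is parallel to an edge of dimension $1$. Given weights $\alpha_j\in\C$, we put, for an edge $Z$ and a direction $\ell$,
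$$
\alpha_Z=\sum_{H_j\supset Z}\alpha_j,\qquad \beta_\ell=\sum_{l_j(e_\ell)\ne0}\alpha_j .
$$
A family of linear forms is {\it indecomposable} if it does not split into two nonempty subfamilies whose spans meet only in $0$. The arrangement is indecomposable if the family $(l_j)$ is, that is, if it is not a product. An edge $Z\neq\C^k$ is {\it dense} if the family $(l_j)_{H_j\supset Z}$ is indecomposable.

Denote
$$
\Phi=\prod_j f_j^{\alpha_j},\qquad \w_j=\frac{df_j}{f_j},\qquad \w=\sum_j\alpha_j\w_j .
$$
For an edge $Z$ of codimension $p$, let $F_Z$ be the span of the forms $\w_J=\w_{j_1}\wedge\dots\wedge\w_{j_p}$ such that $H_{j_1}\cap\dots\cap H_{j_p}=Z$. The spaces $F_Z$ are nonzero and their sum is direct \cite{OT}. On $F_Z$ we define $\partial$ as the contraction with the radial vector field centered at a point of $Z$. Thus
$$
\partial\w_J=\sum_{r=1}^p(-1)^{r-1}\w_{J\setminus\{j_r\}} .
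$$
Let $V=\bigoplus_XF_X$, where $X$ runs over the vertices. Its dimension $n$ is the $k$-th Betti number of $M$. For a linear form $\xi$ on $\C^k$, let $\aaa(\xi)\in\End V$ act on $F_X$ as the scalar $\xi(X)$. Let $\bbb\eta=\w\wedge\partial\eta$.

Fix a linear form $f_0$. The hypergeometric integrals
$$
I(\lambda):\ \eta\mapsto\int_\Delta e^{-\lambda f_0}\,\Phi\,\eta,\qquad \eta\in V,
$$
over suitable cycles $\Delta$ are solutions of the equation
\begin{equation}\label{ODE}
I'=-I\circ\Big(\aaa(f_0)+\frac1\lambda\,\bbb\Big),\qquad I(\lambda)\in V^*,
\end{equation}
see \cite{MTV, FMTV, GS} and the Appendix. For a real arrangement in generic position this is the equation of \cite{GS}. We denote by $G$ its Galois group over $\C(\lambda)$.

\begin{definition}
The weights are {\it non-resonant} if $\alpha_Z\notin\Z$ for every dense edge $Z$. They are {\it strongly non-resonant} if, in addition, $2\beta_\ell\notin\Z$ for every direction $\ell$. The form $f_0$ is {\it separating} if it vanishes on no direction and if, for any vertices $X,Y,X',Y'$,
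$$
f_0(X-Y)=f_0(X'-Y')\quad\text{implies}\quad X-Y=X'-Y'.
$$
\end{definition}

Only finitely many hyperplanes of forms $f_0$ are excluded. Positive weights with sum less than $1/2$ are strongly non-resonant for every arrangement. So are the weights $\alpha_j=1/p$, where $p>N$ is an odd prime.

\begin{theorem}\label{main}
Let the arrangement be indecomposable, with at least two vertices. Let the weights be strongly non-resonant and let $f_0$ be separating. Then $G$ contains $\SL_n$.
\end{theorem}

This determines $G$. Indeed, the Wronskian of (\ref{ODE}) is $\lambda^{-b}e^{-a\lambda}$, where $a=\sum f_0(X)\dim F_X$ and $b=\sum\alpha_X\dim F_X$. Hence $G=\GL_n$, unless $a=0$ and $b\in\Q$, in which case $G$ consists of the matrices whose determinant is a power of $e^{2\pi ib}$. Products reduce to the indecomposable case (Remark \ref{product}).

An arrangement is in {\it generic position} if any $k$ of its hyperplanes meet in a single point and no $k+1$ of them meet. For these arrangements no condition on the $\beta_\ell$ is needed.

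\begin{theorem}\label{generic}
Let the arrangement be in generic position, with $N>k\ge2$. If no $\alpha_j$ is an integer and $f_0$ is separating, then $G$ contains $\SL_n$, $n=\binom Nk$.
\end{theorem}

In the setting of \cite{GS} this condition on the weights is also necessary. If $\alpha_j\in\Z$, the formulas of that paper show that the canonical solutions attached to the vertices outside $H_j$ span a $G$-invariant subspace.

The proofs use the system obtained by letting the linear form $\xi=\lambda f_0$ vary. If an edge is a translate of a linear subspace $W$, denote by $F(W)$ the sum of the $F_Z$ over all such edges, and by $\pi_W$ the projection onto $F(W)$. Put $\bbb_\ell\,\eta=\w\wedge\pi_\ell\,\partial\eta$, so that $\bbb=\sum_\ell\bbb_\ell$. Let $U$ be the set of linear forms $\xi$ that vanish on no direction. We consider on $U$ the system
\begin{equation}\label{sys}
du=\Big(d\aaa(\xi)+\sum_\ell\bbb_\ell\,\frac{d\xi(e_\ell)}{\xi(e_\ell)}\Big)u,\qquad u(\xi)\in V.
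\end{equation}
Its restriction to the line $\xi=\lambda f_0$ is dual to (\ref{ODE}).

Suppose that all the hyperplanes pass through the origin. Then $\aaa=0$, and integration in the radial variable turns our integrals into Aomoto--Gelfand integrals. They correspond to an arbitrary arrangement in $\mathbb P^{k-1}$ together with one moving hyperplane $\xi=0$.

\begin{theorem}\label{central}
Let the arrangement be central and indecomposable, $k\ge2$, and let the weights be strongly non-resonant. Then the monodromy group of (\ref{sys}) either is finite modulo scalars, or has a Zariski closure containing $\SL_n$. In the first case every number $e^{2\pi i\beta_\ell}$ is a root of unity of order $3$, $4$ or $5$.
\end{theorem}

The last result concerns the values of the integrals. A {\it domain} of a real arrangement is a connected component of $M\cap\R^k$.

\begin{theorem}\label{values}
In the situation of Theorem \ref{main} or \ref{generic}, suppose that $f_0,\dots,f_N$ have real algebraic coefficients and that the weights are positive rational numbers. Let $\eta_1,\dots,\eta_n$ be a basis of $V$ consisting of forms $\w_J$. Then for all positive algebraic $\lambda$, with fewer than $n^2$ exceptions, the numbers
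$$
\int_\Delta e^{-\lambda f_0}\prod_j|f_j|^{\alpha_j}\,\eta_i,\qquad 1\le i\le n,\quad \Delta\ \text{a bounded domain},
$$
are algebraically independent over $\Q$.
\end{theorem}

Let us compare these results with earlier ones. For $k=1$, equation (\ref{ODE}) is the Fourier transform of a rank one equation on the line. Such transforms were studied by Katz \cite{K}, where a condition on the differences of the exponents already appears; see also \cite{FJ}. For $k=2$, Theorem \ref{central} concerns the Lauricella groups of \cite{DM}, among which finite groups do occur. The density theorems for Lefschetz pencils \cite{D}, for cyclic covers \cite{CT} and for arrangements in generic position \cite{X} rest on the fact that the local monodromy is a pseudo-reflection. We follow that classical route in Theorem \ref{generic}. A general arrangement provides no pseudo-reflection. We use instead Serre's classification of representations containing an operator with two eigenvalues \cite{Se}, together with a new transversality statement, Lemma \ref{transversal}.

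\begin{example}
Take the hyperplanes $x_a=x_b$ and $x_a=z_i$ in $\C^k$, where $z_1,\dots,z_m$ are distinct. This arrangement underlies the Knizhnik--Zamolodchikov and dynamical equations \cite{FMTV}. Here $n=m(m+1)\cdots(m+k-1)$. For $k\ge3$, $m\ge2$ and $\beta_\ell\neq0$, no residue $\bbb_\ell$ has rank one. Theorem \ref{main} applies for all $k$ and all $m\ge2$.
\end{example}

\begin{example}
Let $f_j=t_j^k+x_1t_j^{k-1}+\dots+x_k$ with generic $t_j$, and let $f_0=-x_1$. Then $V=\bigwedge^k\C^N$. The operators $\aaa(f_0)$ and $\bbb$ are the derivations induced by $\w_j\mapsto t_j\w_j$ and $\w_j\mapsto\w$. Thus (\ref{ODE}) is the $k$-th exterior power of an equation of order $N$ (compare \cite{T}), and $G\not\supset\SL_n$ for $2\le k\le N-2$. The form $f_0$ takes distinct values at the vertices, but it is not separating.
\end{example}

\begin{remark}
The condition on the $\beta_\ell$ cannot simply be removed from Theorem \ref{main}. If $x\mapsto-x$ preserves the arrangement and reverses the signs of the non-resonant weights, then all $\beta_\ell$ vanish and the equation is self-dual. We do not determine $G$ for a non-generic arrangement when some $2\beta_\ell$ is an integer.
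\end{remark}

\section{The Stokes group. The plan of the proof of Theorem \ref{main}}

From now on the weights are non-resonant.

\subsection{The system and its residues}

\begin{proposition}\label{system}
System (\ref{sys}) is integrable, and it is irreducible over the field of rational functions of $\xi$. Adding integers to the weights does not change its monodromy representation, up to isomorphism.
\end{proposition}

The Proposition is proved in the Appendix.

Denote by $\Sigma$ the space of solutions of (\ref{sys}) on the universal cover of $U$, and by $\Gamma\subset\GL(\Sigma)$ the monodromy group. It is generated by the {\it meridians}, that is, by the monodromies along simple loops around the hyperplanes $\xi(e_\ell)=0$. The meridians of a given direction $\ell$ are conjugate in $\Gamma$.

For $\varphi\in F(W)$ one has
\begin{equation}\label{leib}
\w_j\wedge\varphi=0\ \text{ if } l_j|_W=0,\qquad
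\partial(\w_j\wedge\varphi)=\varphi-\w_j\wedge\partial\varphi\ \text{ if } l_j|_W\ne0 .
\end{equation}
In the second case $\pi_W(\w_j\wedge\partial\varphi)=0$. Therefore
\begin{equation}\label{beta}
\pi_\ell\,\partial(\w\wedge\varphi)=\beta_\ell\,\varphi\qquad\text{for }\varphi\in F(\ell).
\end{equation}
It follows that $\bbb_\ell^2=\beta_\ell\bbb_\ell$, and that $\bbb_\ell$ has rank $d_\ell=\dim F(\ell)$ when $\beta_\ell\neq0$.

Suppose that $\beta_\ell\notin\Z$. On a small disc transversal to $\xi(e_\ell)=0$, with coordinate $x$, there is a fundamental solution $h(x)x^{\bbb_\ell}$ with $h$ holomorphic and invertible. Hence each meridian of $\ell$ has the form
\begin{equation}\label{meridian}
1+(q_\ell-1)p,\qquad q_\ell=e^{2\pi i\beta_\ell},
\end{equation}
where $p$ is a projector of rank $d_\ell$. We call $p$ a {\it projector of $\ell$}.

If $\eta\in F_X$ and $X\in H_j$, contracting the equality $\w_j\wedge\eta=0$ gives $\w_j\wedge\partial\eta=\eta$. Thus the diagonal block of $\bbb$ on $F_X$ is the scalar $\alpha_X$.

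\subsection{The Stokes group}

Let $U'\subset U$ consist of the forms that take distinct values at the vertices. Fix $\xi\in U'$ and a lifting of $\xi$ to the universal cover of $U$. Restriction to the line $\lambda\xi$ identifies $\Sigma$ with the solution space of
\begin{equation}\label{line}
u'=(\aaa(\xi)+\lambda^{-1}\bbb)u .
\end{equation}
Denote by $G_\xi\subset\GL(\Sigma)$ the Galois group of (\ref{line}). The group $G$ is $G_{f_0}$ in the dual representation.

We recall the classical facts on (\ref{line}), see \cite{BJL} and \cite[Chapters 7, 8]{PS}. Its formal normal form has the solutions $\lambda^{\alpha_X}e^{\lambda\xi(X)}\eta$, $\eta\in F_X$. Call $\theta\in\R$ {\it admissible} if the numbers $\re(e^{i\theta}\xi(X))$ are distinct. For such $\theta$ the sectorial normalization on $\theta\le\arg\lambda\le\theta+\pi$ defines a canonical isomorphism $Z_\theta:V\to\Sigma$.

When $\theta$ crosses a non-admissible value, $Z_\theta$ is multiplied on the right by a unipotent {\it Stokes factor}. The off-diagonal blocks of this factor involve only the pairs $(X,Y)$ for which $\xi(X-Y)$ lies on one given ray. Over two half-turns one obtains the Stokes matrices:
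$$
Z_{\theta+\pi}=Z_\theta C_0,\qquad Z_{\theta+2\pi}=Z_{\theta+\pi}C_1 .
$$
They are block unitriangular, one for the order of the numbers $\re(e^{i\theta}\xi(X))$ and the other for the opposite order. In the basis $Z_\theta$, the monodromy $M_0\in\Gamma$ of (\ref{line}) equals
\begin{equation}\label{cyclic}
M_0=\mu\,C_1^{-1}C_0^{-1},\qquad \mu|_{F_X}=e^{2\pi i\alpha_X}.
\end{equation}

Let $\Lambda\subset\C^k$ be the abelian group generated by the vertices. Let $T\subset\GL(V)$ be the torus of the operators acting on $F_X$ as $c\chi(X)$, where $c\in\C^*$ and $\chi\in\operatorname{Hom}(\Lambda,\C^*)$. The {\it exponential torus} of (\ref{line}) is the subtorus where $c=1$ and $\chi$ factors through $\xi$. By Ramis's theorem, $G_\xi$ is generated, as an algebraic group, by the exponential torus, the Stokes factors and $M_0$.

\begin{definition}
The {\it Stokes group} $S\subset\GL(\Sigma)$ is the algebraic group generated by the tori $T^\theta=Z_\theta TZ_\theta^{-1}$, for all admissible $\theta$.
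\end{definition}

The group $S$ is connected and contains the scalars.

\begin{lemma}\label{stokes}
\begin{itemize}
\item[(a)] The group $S$ contains the Stokes factors. Neither $S$, nor the $S$-submodule of $\Sigma$ generated by $Z_\theta(F_X)$, depends on $\theta$, on $\xi$ or on its lifting. In particular, both are invariant under $\Gamma$, and $G_\xi$ lies in the Zariski closure of $S\Gamma$.
\item[(b)] If $\xi$ is separating, then $\Lie G_\xi$ is invariant under $\Ad S$.
\item[(c)] If $\Gamma$ acts trivially on an $\Ad S$-invariant subspace $\mathfrak h\subset\End\Sigma$, then $S$ acts on $\mathfrak h$ through a commutative group.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix an admissible $\theta$ and identify $\Sigma$ with $V$ by $Z_\theta$. Let $K$ be the algebraic group generated by the tori $T^{\theta+j\pi}$, $j\in\Z$. We claim that $K=S$.

There is a one-parameter subgroup $\tau$ of $T$ such that $\tau(s)C_0\tau(s)^{-1}\to1$ as $s\to0$. The elements $C_0\tau(s)C_0^{-1}\cdot\tau(s)^{-1}$ belong to $K$ and tend to $C_0$. Hence $C_0\in K$. Consider the intersection of $K$ with the block unitriangular group containing $C_0$. It is a unipotent group normalized by $T$, so its Lie algebra is graded by the vectors $X-Y$. It is therefore the product, in the order of the rays, of its subgroups corresponding to the different rays. The decomposition of $C_0$ into Stokes factors is unique, so these factors lie in $K$. The same holds for every half-turn. Thus $K$ contains all the Stokes factors and all the tori $T^{\theta'}$. This proves the claim and the independence of $\theta$.

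Now let $\xi$ vary near a point $\xi_0$, so that $\theta$ remains admissible. The growth exponent $\lim|\lambda|^{-1}\log\|u(\lambda\xi)\|$ of a nonzero solution along $\arg\lambda=\theta$ is one of the numbers $\re(e^{i\theta}\xi(X))$. Gronwall's inequality on the segment $[\lambda\xi_0,\lambda\xi]$ shows that it differs by $O(\|\xi-\xi_0\|)$ from its value at $\xi_0$. So the corresponding vertex does not change for $\xi$ near $\xi_0$. This holds uniformly in $u$ and on all the rays $\arg\lambda=\theta+j\pi$.

The space $Z_\theta(F_X)$ consists of the solutions whose exponents along both $\theta$ and $\theta+\pi$ are at most those of $e^{\lambda\xi(X)}$. Hence it is constant near $\xi_0$, and so are all the spaces $Z_{\theta+j\pi}(F_X)$. Therefore $S$ and the submodule in question are locally constant on the preimage of $U'$ in the universal cover of $U$. This preimage is connected, which proves (a).

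(b) In each basis $Z_\theta$, the Lie algebra $\Lie G_\xi$ is invariant under the exponential torus. It is therefore graded by the numbers $\xi(X-Y)$. For separating $\xi$ this is the grading by the vectors $X-Y$. Hence $\Lie G_\xi$ is invariant under every $T^\theta$.

(c) The space $\mathfrak h$ is graded by the numbers $\re(e^{i\theta}\xi(X-Y))$. By (\ref{cyclic}), one has $\Ad C_0=\Ad\mu\cdot\Ad C_1^{-1}$ on $\mathfrak h$. The left-hand side is block unitriangular, and the right-hand side is block triangular for the opposite order. Hence $C_0$ acts trivially on $\mathfrak h$. This is true for every admissible $\theta$, so all the tori $T^{\theta+j\pi}$ have the same image in $\GL(\mathfrak h)$.
\end{proof}

\begin{lemma}\label{irred}
The group $S\Gamma$ acts irreducibly on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma'\subset\Sigma$ be invariant. Being invariant under $\Gamma$, it defines a holomorphic subbundle of $U\times V$ preserved by the connection. By Proposition \ref{system}, it suffices to show that any ratio $g$ of Pl\"ucker coordinates of this subbundle is a rational function.

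The function $g$ is meromorphic on $U$. The system has logarithmic poles, so its solutions have moderate growth at a generic point of each hyperplane $\xi(e_\ell)=0$. Hence $g$ is meromorphic there. By Levi's extension theorem, it is meromorphic on the whole space.

Write $g=g_1/g_2$ near the origin, with $g_1,g_2$ holomorphic. Let $K_0$ be the countable field generated by their Taylor coefficients. Choose $\xi\in U'$ with coordinates algebraically independent over $K_0$. By Lemma \ref{stokes}(a), $\Sigma'$ is invariant under $G_\xi$, so $g(\lambda\xi)$ is rational in $\lambda$. Its Laurent coefficients lie in $K_0(\xi)$, hence it belongs to $K_0(\xi)(\lambda)$. By the choice of $\xi$, the resulting identity holds for indeterminate $\xi$. Thus $g$ is rational.
\end{proof}

\subsection{The plan of the proof}

We will show that the Stokes group and the projectors together generate $\GL(\Sigma)$. By Lemma \ref{irred}, they generate an irreducible group. The main possibilities to be excluded are tensor products and exterior powers. In those representations certain projectors have images that always intersect. We prove that in our system the images can be made transversal.

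\begin{definition}
Two distinct directions are {\it linked} if the plane that they span is parallel to an edge of dimension $2$ and contains a third direction.
\end{definition}

\begin{lemma}\label{transversal}
Let the weights be strongly non-resonant. If $\ell$ and $\ell'$ are linked, there exist a projector of $\ell$ and a projector of $\ell'$ whose images meet only in $0$.
\end{lemma}

\begin{lemma}\label{comb}
Let the arrangement be indecomposable, with $N\ge2$.
\begin{itemize}
\item[(a)] Any two directions are joined by a chain of linked directions. If $k\ge2$, a linked pair exists.
\item[(b)] One has $2d_\ell\le n$ for every $\ell$. If equality holds for every $\ell$, then $n=2$.
\end{itemize}
\end{lemma}

Both Lemmas are proved in Section 3. Lemma \ref{comb}(a) is a form of Tutte's path theorem for matroids; we include its short proof.

\section{The relations between the meridians. Proofs of Theorems \ref{main}--\ref{central}}

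\begin{proof} {\bf of Lemma \ref{transversal}.}
By Proposition \ref{system} we may assume that $\re\alpha_j>0$ for all $j$. Let $P$ be the plane spanned by $\ell_1=\ell$ and $\ell_2=\ell'$. Let $\ell_1,\dots,\ell_s$, $s\ge3$, be all the directions in $P$. We write $e_i,\bbb_i,\beta_i,\pi_i$ for $e_{\ell_i}$, and so on. The nonempty sets
$$
J_i=\{r\ |\ l_r(e_i)=0,\ l_r|_P\ne0\}
$$
form a partition of $\{r\ |\ l_r|_P\neq0\}$. Denote
$$
a_i=\sum_{r\in J_i}\alpha_r,\qquad a=\sum_i a_i,\qquad \varpi_i=\sum_{r\in J_i}\alpha_r\w_r .
$$
Then $\beta_i=a-a_i$, and the numbers $a_i$, $\beta_i$, $a$ have positive real parts.

\medskip
{\it Step 1: reduction to a Fuchsian system.} Choose a form $\xi_0$ vanishing on $P$ and on no direction outside $P$. Choose $\xi',\xi''$ so that the numbers $t_i=-\xi''(e_i)/\xi'(e_i)$ are finite and distinct. Restrict (\ref{sys}) to the line $\xi_0+\var(x\xi'+\xi'')$, where $x$ ranges over a fixed disc containing the $t_i$. Up to a holomorphic term $O(\var)$ in the coefficient matrix, we obtain
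\begin{equation}\label{model}
u'=\sum_{i=1}^s\frac{\bbb_i}{x-t_i}\,u .
\end{equation}
Take simple paths $\gamma$ from $t_1$ to $t_2$ and $\delta$ from $t_1$ to $t_3$. We require that they meet only at $t_1$, contain no $t_i$ in their interiors, and leave $t_1$ along opposite straight segments.

Consider the loops around $t_1$ and $t_2$ that follow $\gamma$ from one of its interior points. Their monodromies have the form (\ref{meridian}), with projectors of constant rank depending continuously on $\var$. Transversality of the images is an open condition, so it suffices to prove it for $\var=0$.

Thus let $u$ be a solution of (\ref{model}) along $\gamma$ which, for $i=1$ and for $i=2$, equals $(x-t_i)^{\beta_i}$ times a holomorphic function near $t_i$. In particular, $u$ tends to $0$ at both ends of $\gamma$. We have to show that $u=0$.

\medskip
{\it Step 2: reduction to a system with scalar coefficients.} For $\varphi\in F(\ell_i)$, $j\ne i$, and $\psi\in F(P)$, formula (\ref{leib}) gives
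\begin{equation}\label{cross}
\pi_j\partial(\w\wedge\varphi)=-\varpi_j\wedge\pi_P\partial\varphi,\qquad \pi_P\partial(\varpi_j\wedge\psi)=a_j\psi .
\end{equation}
Indeed, consider a term $\w_r\wedge\varphi'$, where $l_r(e_i)\ne0$ and $\varphi'$ is the component of $\partial\varphi$ on an edge of dimension $2$. If nonzero, it lies in $F(\ell_j)$ exactly when that edge is parallel to $P$ and $r\in J_j$. This proves the first equality, and the second is proved as (\ref{beta}).

Put $w_j=\pi_j\partial u$ and $z_j=\pi_P\partial w_j$. Then $\bbb_iu=\w\wedge w_i$. By (\ref{beta}) and (\ref{cross}),
\begin{equation}\label{w}
w_j'=\frac{\beta_j}{x-t_j}\,w_j-\varpi_j\wedge\sum_{i\ne j}\frac{z_i}{x-t_i},
\end{equation}
\begin{equation}\label{z}
z_j'=\frac{a}{x-t_j}\,z_j-a_j\sum_{i=1}^s\frac{z_i}{x-t_i}.
\end{equation}
System (\ref{z}) is of Jordan--Pochhammer type.

\medskip
{\it Step 3: a first integral.} For $t\in\delta$ and $x\in\gamma\setminus\{t_1\}$, fix a branch of $\Theta=(t-x)^{-a}\prod_i(t-t_i)^{a_i}$ and put
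$$
\zeta_j(x)=\int_\delta\frac{\Theta\,dt}{t-t_j},\qquad \zeta(x)=\int_\delta\frac{\Theta\,dt}{t-x}.
$$
The function $\Theta$ vanishes at the ends of $\delta$, so $\sum_i a_i\zeta_i=a\zeta$. Differentiation under the integral sign gives $\zeta_j'=a(\zeta-\zeta_j)/(x-t_j)$. Together with (\ref{z}) this yields
$$
\Big(\sum_j\zeta_jz_j\Big)'=\sum_j\Big(\zeta_j'+\frac{a\zeta_j-\sum_ia_i\zeta_i}{x-t_j}\Big)z_j=0 .
$$
As $x\to t_2$, the $\zeta_j$ remain bounded and the $z_j$ tend to $0$. Hence
\begin{equation}\label{first}
\sum_j\zeta_jz_j\equiv0 .
\end{equation}

Now let $x\to t_1$. Near $t_1$ write $x=t_1-\rho v$ and $t=t_1+\rho\sigma v$, where $\rho,\sigma>0$ and $v$ directs the initial segment of $\delta$. By dominated convergence, $\rho^{\beta_1}\zeta_1$ tends to a nonzero multiple of
$$
\int_0^\infty\sigma^{a_1-1}(1+\sigma)^{-a}\,d\sigma=B(a_1,\beta_1)\ne0,
$$
and $\rho^{\beta_1}\zeta_j\to0$ for $j\neq1$. Write $z_j=(x-t_1)^{\beta_1}(z_j^0+O(x-t_1))$. Then (\ref{first}) implies $z_1^0=0$.

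The residue of (\ref{z}) at $t_1$ involves only $z_1$, and its eigenvalues are $0$ and $\beta_1$. The vector $(z_j^0)$ is multiplied by $\beta_1$ under this residue, so it vanishes together with $z_1^0$. No number $\beta_1+m$ with $m\geq1$ an integer is an eigenvalue, so all further coefficients vanish too. Thus all $z_j$ are zero.

Equation (\ref{w}) now gives $w_j=c_j(x-t_j)^{\beta_j}$ with constant $c_j$. Since $w_j\to0$ at $t_1$, we have $c_j=0$ for $j\ne1$. Since $w_1\to0$ at $t_2$, also $c_1=0$. Therefore $u'=0$, and so $u=0$. The Lemma is proved.
\end{proof}

\begin{proof} {\bf of Lemma \ref{comb}.}
(a) Take $k$ independent forms among the $l_j$ as coordinates. The coordinate axes are directions, and the coordinate planes are parallel to edges. If some $l_j$ involves both the $a$-th and the $b$-th coordinate, its kernel cuts a third direction on the corresponding plane. These two axes are then linked. By indecomposability, such links connect all the $k$ axes.

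Two bases that differ in one form have a common axis. Any two bases are joined by a sequence of such exchanges, and every direction is an axis of some basis. This proves (a).

(b) Let $c_\ell$ be the number of indices $j$ with $l_j(e_\ell)\ne0$. For these $j$ take forms $\varphi_j\in F(\ell)$. They are pullbacks from $\C^k/\ell$, with poles only on hyperplanes parallel to $\ell$. The residue of $\sum\w_j\wedge\varphi_j$ along $H_j$ is therefore $\varphi_j|_{H_j}$. Since $H_j$ projects isomorphically onto $\C^k/\ell$, the map $(\varphi_j)\mapsto\sum\w_j\wedge\varphi_j$ is injective. Hence
$$
n\ge c_\ell\, d_\ell .
$$
By indecomposability $c_\ell\ge2$, which gives the inequality.

Suppose that $n=2d_\ell$ for all $\ell$, so that all $c_\ell$ equal $2$. In the coordinates used in (a), each coordinate then occurs in exactly one of the other $N-k$ forms. By indecomposability there is only one such form, so $N=k+1$. Each direction is then parallel to exactly $k-1$ hyperplanes. Hence $d_\ell=1$ and $n=2$.
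\end{proof}

We use the following classification, see \cite{Se} and \cite[Table 4.2]{P}. Let a simple Lie algebra $\g$ act faithfully and irreducibly on a space of dimension $n$. Suppose that $\g\oplus\C\cdot\mathrm{Id}$ contains a projector different from $0$ and $\mathrm{Id}$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\g=\mathfrak{sl}_n$.
\item[(ii)] $\g=\mathfrak{sl}_m$ acts on $\bigwedge^r\C^m$, with $2\le r<m/2$. The two eigenspaces of any such projector are $w\wedge\bigwedge^{r-1}\C^m$ and $\bigwedge^rW$, for some decomposition $\C^m=\C w\oplus W$. The first one has dimension $rn/m<n/2$.
\item[(iii)] Every such projector has rank $n/2$. This covers the middle exterior power, the standard symplectic and even orthogonal representations, and the spin and half-spin representations.
\end{itemize}

\begin{proposition}\label{key}
Let the arrangement be indecomposable, $N\ge2$, and let the weights be strongly non-resonant. Then the only subspaces of $\End\Sigma$ invariant under both $\Ad S$ and $\Ad\Gamma$ are $0$, $\C\cdot\mathrm{Id}$, $\mathfrak{sl}(\Sigma)$ and $\End\Sigma$.
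\end{proposition}

\begin{proof}
Let $\widehat G$ be the algebraic group generated by $S$ and by the tori $\{1+(s-1)p\ |\ s\in\C^*\}$, where $p$ runs over all the projectors of all the directions.

Conjugation by the meridian (\ref{meridian}) acts as $q_\ell$, $1$, $q_\ell^{-1}$ on the eigenspaces of $\ad p$ with eigenvalues $1$, $0$, $-1$. These three numbers are distinct, because $2\beta_\ell\notin\Z$. Hence a subspace invariant under $\Ad\Gamma$ is invariant under every $\ad p$. It therefore suffices to prove that $\widehat G=\GL(\Sigma)$.

The group $\widehat G$ is connected and contains $S\Gamma$, so it is irreducible by Lemma \ref{irred}. Thus
$$
\Lie\widehat G=\C\cdot\mathrm{Id}\oplus\g_1\oplus\dots\oplus\g_h,\qquad \Sigma=\Sigma_1\otimes\dots\otimes\Sigma_h,
$$
where $\g_i$ is simple and $\Sigma_i$ is a nontrivial irreducible $\g_i$-module. Each of our projectors belongs to $\Lie\widehat G$ and is not scalar. It has a nonzero component in exactly one $\g_i$, since otherwise it would have at least three eigenvalues. The index $i$ depends only on the direction, because the projectors of one direction are conjugate in the connected group $\widehat G$.

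Projectors acting on two different factors have images of the form $I_1\otimes\Sigma_2\otimes\cdots$ and $\Sigma_1\otimes I_2\otimes\cdots$, which intersect nontrivially. By Lemma \ref{transversal}, linked directions therefore have the same index. By Lemma \ref{comb}(a), all the directions have the same index, say $i=1$.

Suppose that $h\ge2$. Then all the projectors, and hence $\Gamma$, act trivially on $\g_2$. By Lemma \ref{stokes}(c), the whole group $\widehat G$ acts on $\g_2$ through a commutative group. This is impossible, so $h=1$.

We now apply the classification to $\g_1$. In case (iii), Lemma \ref{comb}(b) gives $n=2$, and so $\g_1=\mathfrak{sl}_2$.

In case (ii), the inequality $d_\ell\le n/2$ shows that the image of each projector is of the form $w\wedge\bigwedge^{r-1}\C^m$. In particular $d_\ell\ge2$, so $k\ge2$ and a linked pair exists. Two spaces of this form either coincide or both contain the nonzero space $w\wedge w'\wedge\bigwedge^{r-2}\C^m$. This contradicts Lemma \ref{transversal}.

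Thus $\g_1=\mathfrak{sl}_n$ and $\widehat G=\GL(\Sigma)$.
\end{proof}

\begin{proof} {\bf of Theorem \ref{main}.}
By Lemma \ref{stokes}(a), $\Lie S$ is invariant under $S$ and $\Gamma$. It contains the scalars, and it contains non-scalar elements because there are at least two vertices. Proposition \ref{key} gives $S=\GL(\Sigma)$.

By Lemma \ref{stokes}(b), $\Lie G_{f_0}$ is then an ideal of $\End\Sigma$. It contains the Lie algebra of the exponential torus, which is not scalar. Hence it contains $\mathfrak{sl}(\Sigma)$. The Theorem is proved.
\end{proof}

\begin{remark}\label{product}
For a product of arrangements, (\ref{sys}) is the tensor product of the systems of the factors, and $S$ is the image of the product of their Stokes groups. A factor with a single vertex contributes only scalars to (\ref{line}). Let $n_1,\dots,n_h$ be the orders of the equations of the indecomposable factors having at least two vertices. For strongly non-resonant weights and separating $f_0$, the last argument shows that $\Lie G$, modulo scalars, is an ideal of $\bigoplus\mathfrak{sl}_{n_i}$ with nonzero projection to each summand. So the derived algebra of $\Lie G$ is $\bigoplus\mathfrak{sl}_{n_i}$.
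\end{remark}

\begin{proof} {\bf of Theorem \ref{generic}.}
The dense edges are the hyperplanes, so the weights are non-resonant. All the spaces $F_X$ and $F(\ell)$ have dimension $1$.

A nonzero $S$-submodule of $\Sigma$ is invariant under $T^\theta$, so it contains some line $Z_\theta(F_X)$. The submodule generated by this line is $\Gamma$-invariant by Lemma \ref{stokes}(a), and so it equals $\Sigma$ by Lemma \ref{irred}. Thus $S$ is irreducible. By Lemma \ref{stokes}(c), the group $\Gamma$ is nontrivial.

Every meridian differs from the identity by an operator of rank at most $1$. For $\beta_\ell\notin\Z$ this is (\ref{meridian}), and the general case follows by continuity in the weights. Hence the derived algebra of $\Lie S$ is semisimple, irreducible, and normalized by a pseudo-reflection. Such an algebra is $\mathfrak{sl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_n$ \cite[Theorem 1.4]{K}.

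In the last two cases $T$ preserves a nondegenerate bilinear form up to a factor. Then the set of vertices is invariant under a central symmetry $x\mapsto c-x$. We show that this is impossible.

A line contained in exactly $j$ of the hyperplanes carries at most
$$
\frac{N-j}{k-j}=1+\frac{N-k}{k-j}
$$
vertices. So the edges of dimension $1$ are the only lines carrying $N-k+1$ vertices. The symmetry therefore sends each of them to a parallel edge. In generic position distinct edges of dimension $1$ are not parallel, so each of them passes through $c/2$. Since $k\ge2$, all the $N>k$ hyperplanes pass through $c/2$, a contradiction.

Hence $S=\GL(\Sigma)$, and we conclude as in Theorem \ref{main}.
\end{proof}

\begin{proof} {\bf of Theorem \ref{central}.}
Here $S$ is the group of scalars. By Proposition \ref{key}, $\Gamma$ acts irreducibly on $\mathfrak{sl}(\Sigma)$. The Lie algebra of its Zariski closure therefore either is scalar or contains $\mathfrak{sl}(\Sigma)$. This is the stated alternative.

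Moreover, $\Gamma$ is primitive: if it permuted the summands of a nontrivial decomposition of $\Sigma$, the traceless operators that are scalar on each summand would form a proper invariant subspace. In the first case of the alternative, $\C^*\Gamma\cap\SL(\Sigma)$ is thus a finite primitive group. By Blichfeldt's theorem \cite{Bl}, an element of such a group is scalar if all its eigenvalues lie within an angle $\pi/3$ of one of them. Applying this to the powers of (\ref{meridian}), we see that $q_\ell$ has order at most $5$. The orders $1$ and $2$ are excluded by hypothesis.
\end{proof}

\section{The values of the integrals. Proof of Theorem \ref{values}}

Let $b$ be the number of bounded domains. The weights are positive, so the integrals $I_\Delta(\lambda)$ over these domains converge and are entire solutions of (\ref{ODE}). They are linearly independent, because the vectors $I_\Delta(0)$ are independent by the determinant formula of Varchenko and Douai--Terao \cite{DT}.

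Let $y_1,\dots,y_c$ be a basis of the space of entire solutions. The origin is a regular singular point, so every formal power series solution is entire. The basis can thus be chosen with algebraic Taylor coefficients. Since $\operatorname{tr}\bbb>0$, the Wronskian is not entire. Hence $b\le c<n$.

\begin{lemma}\label{efun}
The components $y_j(\lambda)(\eta_i)$ are $E$-functions.
\end{lemma}

\begin{proof}
Take coordinates with $x_1=f_0$, and let $\nnn$ be the module defined in the Appendix. As shown there, (\ref{ODE}) is given, for $\lambda\ne0$, by the Fourier transform of the one-variable module
$$
\nnn_1=\nnn/(\partial_{x_2}\nnn+\dots+\partial_{x_k}\nnn).
$$
Generically, $\nnn_1$ is the Gauss--Manin connection of $f_0:M\to\C$ with coefficients in $\Phi$. The weights are rational, so it is a direct summand of the Gauss--Manin connection of a finite \'etale cover of $M$ defined over $\overline\Q$.

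By \cite{AB}, the class of $\Phi\eta_i$ in $\nnn_1$ is therefore annihilated by a $G$-operator. The Fourier transform of this operator is an $E$-operator, and it annihilates $y_j(\lambda)(\eta_i)$. By Andr\'e's theorem, a power series with algebraic coefficients annihilated by an $E$-operator is an $E$-function; see \cite[Theorem 4.3]{A} and \cite[Section 1]{FJ}.
\end{proof}

\begin{lemma}\label{several}
For distinct positive algebraic numbers $\lambda_1,\dots,\lambda_m$, the $mnc$ numbers $y_j(\lambda_r)(\eta_i)$ are algebraically independent.
\end{lemma}

\begin{proof}
Consider the direct sum of the $m$ equations in $z$ obtained from (\ref{ODE}) by putting $\lambda=\lambda_rz$. The Lie algebra of its Galois group projects onto each of the $m$ algebras $\mathfrak{pgl}_n$, by Theorem \ref{main} or \ref{generic}.

Suppose that its projection to two of them, with indices $r\neq r'$, is not onto. By Goursat's lemma this projection is the graph of an isomorphism. The exponential torus then has the same weights on both algebras. So the sets of numbers $\lambda_rf_0(X-Y)$ and $\lambda_{r'}f_0(X-Y)$ coincide. Comparing their largest moduli gives $\lambda_r=\lambda_{r'}$, a contradiction.

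A subalgebra of a sum of simple Lie algebras that projects onto every pair of summands is the whole sum. Hence the Galois group contains $(\SL_n)^m$. Since $c<n$, the orbit of the tuple of solutions $y_j(\lambda_rz)$ has dimension $mnc$. So their $mnc$ components are algebraically independent over $\C(z)$.

By Lemma \ref{efun}, these components are $E$-functions. They satisfy a linear system over $\overline\Q(z)$ that is nonsingular at $z=1$. The Siegel--Shidlovskii theorem \cite{Sh} says that the values at $z=1$ are then algebraically independent.
\end{proof}

\begin{proof} {\bf of Theorem \ref{values}.}
Write $I_\Delta=\sum_j\kappa_{\Delta j}y_j$ with $\kappa_{\Delta j}\in\C$. Let $K$ be the field generated over $\overline\Q$ by these $bc$ constants. The matrix $(\kappa_{\Delta j})$ has rank $b$, so it can be completed to an invertible $c\times c$ matrix over $K$.

It follows that the field generated over $K$ by the components of $y_1(\lambda),\dots,y_c(\lambda)$ is generated by $nc$ numbers, among which are the $nb$ integrals of the Theorem. If $\lambda$ is exceptional, this field has transcendence degree at most $nc-1$ over $K$. For $m$ exceptional values, Lemma \ref{several} gives
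$$
mnc\le bc+m(nc-1).
$$
Hence $m\le bc<n^2$. The Theorem is proved.
\end{proof}

\section{Appendix: the differential system (\ref{sys})}

\begin{proof} {\bf of Proposition \ref{system}.}
Let $\nnn$ be the space of forms $g\,\Phi\,dx_1\wedge\dots\wedge dx_k$, where $g$ is a rational function regular on $M$. We let $x_i$ and $\partial_{x_i}$ act on the coefficient $g\Phi$. This is a regular holonomic module over the Weyl algebra, and it depends only on the weights modulo $\Z$. Its Fourier transform $\widehat\nnn$ is the same space, on which $\xi_i$ acts as $\partial_{x_i}$ and $\partial_{\xi_i}$ acts as $-x_i$. We will show that (\ref{sys}) is the system of horizontal sections of $\widehat\nnn|_U$, and that $\widehat\nnn$ is simple. This implies all the assertions.

\medskip
{\it Simplicity.} The module $\nnn$ corresponds to $Rj_*\mathcal L$, where $j:M\to\C^k$ is the inclusion and $\mathcal L$ is a rank one local system. Let $x\notin M$. Split the hyperplanes through $x$ into indecomposable families, and let $Z$ be the dense edge defined by one of them.

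Near $x$, the space $M$ is homotopy equivalent to a product having a factor $\C^*$, on which the monodromy is $e^{\pm2\pi i\alpha_Z}\ne1$. So the stalk of $Rj_*\mathcal L$ at $x$ vanishes. Thus $Rj_*\mathcal L=j_!\mathcal L$ is the intermediate extension of $\mathcal L$. Hence $\nnn$ is simple, and so is $\widehat\nnn$.

\medskip
{\it The generic rank.} The Koszul complex computing the fibre of $\widehat\nnn$ at $\xi$ is the algebraic de Rham complex of $M$ twisted by $\Phi e^{-\xi}$. For generic $\xi$ it has cohomology only in degree $k$. By the comparison theorem of \cite{Sa}, its Euler characteristic is that of the pair $(M,M_t)$ with coefficients in $\mathcal L$, where $M_t=M\cap\{\xi=t\}$ and $t$ is large. This equals $\chi(M)-\chi(M_t)$.

One has $\chi(M)=\sum_Z(-1)^{\operatorname{codim}Z}\dim F_Z$, see \cite{OT}. For $\xi\in U$, the hyperplane $\xi=t$ misses the vertices and meets all the other edges transversally. So $\chi(M_t)$ is the same sum with the vertices omitted. The generic rank of $\widehat\nnn$ is therefore $n$.

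\medskip
{\it The equations.} Let $\w_J\in F_X$. Let $(e_j)_{j\in J}$ be the basis dual to $(l_j)_{j\in J}$, and put $\ell_j=\C e_j$ and $\varphi_j=\pi_{\ell_j}\partial\w_J$. Then $df_j\wedge\varphi_j=f_j\w_J$, and $df_r\wedge\varphi_j=0$ for $r\in J\setminus\{j\}$. Hence $dx_i\wedge\varphi_j=x_i(e_j)f_j\w_J$. Since $\varphi_j$ is closed, we have in $\widehat\nnn$
$$
\Phi\,\w\wedge\varphi_j=d(\Phi\varphi_j)=\sum_i\xi_i\cdot(\Phi\,dx_i\wedge\varphi_j)=\xi(e_j)\cdot(\Phi f_j\w_J).
$$
Any linear form $v$ can be written as $v=v(X)+\sum_{j\in J}v(e_j)f_j$. Consequently, the derivative in $\xi$ along $v$ is given over $U$ by
\begin{equation}\label{deriv}
\partial_v(\Phi\eta)=-\Phi\, v\,\eta=-v(X)\,\Phi\eta-\sum_\ell\frac{v(e_\ell)}{\xi(e_\ell)}\,\Phi\,\bbb_\ell\eta,\qquad\eta\in F_X .
\end{equation}

The elements $\Phi\eta$, $\eta\in V$, thus span over $\mathcal O_U$ a submodule of $\widehat\nnn|_U$ that is stable under differentiation. This submodule is nonzero, because a simple module of positive generic rank has no torsion. By simplicity it is all of $\widehat\nnn|_U$. So $\widehat\nnn|_U$ is a coherent module with a connection, hence a vector bundle, and its rank is $n$. The surjection $\mathcal O_U\otimes V\to\widehat\nnn|_U$ is therefore an isomorphism.

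By (\ref{deriv}), the horizontal sections are the solutions of (\ref{sys}). The morphisms from $\widehat\nnn$ to functions, such as the integrals against $e^{-\xi}$, satisfy the dual system. On the line $\xi=\lambda f_0$ the dual system is (\ref{ODE}). The Proposition is proved.
\end{proof}

\end{document}
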